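# A subquadratic exponent in the Burr–Erdős conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $d$-degenerate graph $H$ on $n$ vertices has Ramsey number $r(H)\le 2^{O((d\log d)^{3/2})}n$. The best previous bound was $2^{O(d^2)}n$, and our result answers Chen and Lin's question of whether the exponent can be made subquadratic. We also prove that $r(H)\le 2^{O(d\log^3 d/\eta)}n^{1+\eta}$ for every $\eta\in(0,1]$. This confirms the Conlon–Fox–Sudakov conjecture $\log r(H)=\Theta(d+\log n)$ for all graphs of degeneracy $d=O(\log n/(\log\log n)^3)$.

## 1. Introduction

The Ramsey number $r(H)$ is the least $N$ such that every red–blue colouring of the edges of $K_N$ contains a monochromatic copy of $H$. A graph is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$. Let $c_d$ be the least constant such that $r(H)\le c_dn$ for all $d$-degenerate graphs $H$ on $n$ vertices. Logarithms are to base 2.

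### Previous results

Burr and Erdős [1] conjectured that $c_d$ is finite. After nearly linear bounds by Kostochka and Sudakov [9] and Fox and Sudakov [6], Lee [10] proved the conjecture with $c_d\le 2^{2^{O(d)}}$ and asked for the true growth rate. It is known that $c_d\ge 2^{\Omega(d)}$ [8], and Sudakov [11] conjectured that $c_d\le 2^{O(d)}$.

The best upper bound is due to Chen and Lin [2]. They proved that $r(H)\le 2^{O(dq)}n$ when $H$ is $d$-degenerate and $q$-colourable, and hence that
$$c_d\le 2^{O(d^2)}.$$
Draganić and Sudakov [4] proved the optimal bound $2^{O(\Delta)}n$ for graphs of maximum degree $\Delta$. They also state the bound $2^{O(d^2)}n$ for large $d$-degenerate graphs. The exponent of Chen and Lin is $o(d^2)$ when $q=o(d)$, and they raise the intermediate question of such a bound for all $d$-degenerate graphs [2, Section 4].

Conlon, Fox and Sudakov [3, Conjecture 2.16] made the related conjecture that $\log r(H)=\Theta(d+\log n)$ for every $n$-vertex graph of degeneracy $d$. The lower bound is known. The upper bound is known for bounded chromatic number [6]. With no restriction on chromatic number or maximum degree, [2] gives it for $d=O(\sqrt{\log n})$.

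### New results

**Theorem 1.1.** There is an absolute constant $C$ such that, for all $d,q,n\ge2$, every $d$-degenerate $q$-colourable graph $H$ on $n$ vertices satisfies
$$\log\frac{r(H)}{n}\le C\Big(d\log^3 d+(\log d)^{3/2}\sqrt{d\cdot\min\{dq,\ \log n\}}\Big).$$

Up to logarithmic factors, this replaces the exponent $dq$ by $d\sqrt q$. Taking $q=d+1$ answers the question of Chen and Lin.

**Corollary 1.2.** $c_d\le 2^{O((d\log d)^{3/2})}$.

Using the other term in the minimum and the AM–GM inequality gives the following.

**Corollary 1.3.** For $0<\eta\le1$, every $d$-degenerate graph $H$ on $n$ vertices satisfies $r(H)\le 2^{O(d\log^3d/\eta)}n^{1+\eta}$. In particular, the Conlon–Fox–Sudakov conjecture holds whenever $d\log^3d=O(\log n)$, and $r(H)=n^{1+o(1)}$ whenever $d\log^3 d=o(\log n)$.

We do not prove Sudakov's conjecture or the full Conlon–Fox–Sudakov conjecture. Unlike the arguments of [2, 4], ours is specific to two colours.

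### The method

Our starting point is the key lemma of Fox and Sudakov's paper on induced Ramsey-type theorems [5], which extends a lemma of Graham, Rödl and Ruciński [7]. It says that if every large set contains a sparse pair of large sets, then some large set is sparse. Thus a colouring has either a large, almost monochromatic set or a large "bi-dense" set, into which one can embed greedily. The cost of greedy embedding depends on the maximum degree, so this alone gives no linear bound for degenerate graphs.

We cut $H$ into layers. For a parameter $a$, the bounds on their sizes fall by a factor $2^{2a}$ at each step, and the degrees inside each layer are at most about $2^{2a}$. Each layer gets its own bi-dense set.

The main observation is that the hosts of the smaller layers need not lie inside this bi-dense set. They need only be joined to it by dependent random choice. That costs a factor $2^a$ per layer, which the shrinking of the layers more than repays. The much larger cost of finding a bi-dense set therefore does not accumulate.

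After enough layers, the remaining *core* of $H$ is so small that we can afford a loss of $2^{O(dq)}$ on it. Its vertices have unbounded degree, so embedding it may leave some outside vertices with too few candidates. We absorb those vertices into the core while it is being embedded.

For the core we use the random clique construction of Chen and Lin [2] and adapt Lee's moment argument [10] to this growing set. The bookkeeping of bad tuples in Section 5 is standard in dependent random choice. We prove all the lemmas we need.

## 2. Notation and the layers of $H$

Fix $H,d,q,n$ as in Theorem 1.1. We may assume $q\le d+1$. Fix a proper colouring $c:V(H)\to[q]$. Fix also an ordering of $V(H)$ in which each vertex has at most $d$ earlier neighbours, and call it the *degeneracy order*. Put
$$D=4d,\qquad h=\lceil\log(64D)\rceil,\qquad \varepsilon=2^{-h},\qquad \tau=80D.$$

Tuples may have repeated entries. For a tuple $S$ of vertices of a host graph $G$, let $N(S)$ be its common neighbourhood, with $N(\emptyset)=V(G)$. If $\varphi$ is defined on $Q\subseteq V(H)$, then $\varphi(Q)$ denotes the tuple of images, listed in the degeneracy order.

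Call $F\subseteq V(H)$ *closed* if every vertex outside $F$ has at most $2d$ neighbours in $F$. Starting from any set $Z$, repeatedly add a vertex with more than $2d$ neighbours in the current set. This produces the smallest closed superset $\operatorname{cl}(Z)$ of $Z$. If $x$ vertices are added, then $2dx\le e(H[\operatorname{cl}(Z)])\le d(|Z|+x)$. Hence
$$|\operatorname{cl}(Z)|\le 2|Z|.\tag{1}$$

**Lemma 2.1.** Let $a\ge1$, $n_i=2^{-2ai}n$ and $\Delta=8d\cdot2^{2a}$. There are closed sets $V(H)=U_0\supseteq U_1\supseteq\cdots$ with $|U_i|\le n_i$ such that every vertex of $U_i\setminus U_{i+1}$ has at most $\Delta$ neighbours in $U_i$ and at most $2^{2ai}\Delta$ neighbours in $H$.

*Proof.* Given $U_i$, let $Z$ be the set of its vertices that violate one of the two degree bounds. Counting edges gives
$$|Z|\le \frac{2d|U_i|}{\Delta}+\frac{2dn}{2^{2ai}\Delta}\le\frac{4dn_i}{\Delta}=\frac{n_{i+1}}2 .$$
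Put $U_{i+1}=\operatorname{cl}(Z)$. This lies in $U_i$ because $U_i$ is closed, and (1) bounds its size. ∎

## 3. Bi-dense sets and how to join them

Let $G$ be a graph and $0<\sigma<1$.

- A nonempty set $B$ is *$\sigma$-dense* if, for every $Y\subseteq B$ with $|Y|\ge\sigma|B|$, fewer than $\sigma|B|$ vertices of $B$ have fewer than $\varepsilon|Y|$ neighbours in $Y$.
- A nonempty set $X$ is *sparse* if $G[X]$ has maximum degree at most $|X|/(4D)$.

For probability measures $\nu,\nu'$ on $V(G)$, let $G(\nu,\nu')$ be the probability that independent samples from $\nu$ and $\nu'$ are adjacent. Part (b) below is the form of the lemma of [5, 7] that we use.

**Lemma 3.1.**

(a) Suppose $\nu(v)\le1/M$ for all $v$ and $G(\nu,\nu)\le3\varepsilon$. Then the support of $\nu$ contains a sparse set of size at least $3M/4$.

(b) Every nonempty $U\subseteq V(G)$ contains a $\sigma$-dense set of size at least $(\sigma/2)^h|U|$ or a sparse set of size at least $\frac34(\sigma/2)^h|U|$.

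*Proof.* (a) Select each vertex $v$ independently with probability $M\nu(v)$. The selected set has expected size $M$, and the graph it induces has expected degree sum at most $3\varepsilon M^2$. Delete the vertices of degree greater than $12\varepsilon M$ in this graph. The expected number deleted is at most $M/4$. So some outcome leaves a set $X$ with $|X|\ge3M/4$ and maximum degree at most $12\varepsilon M\le16\varepsilon|X|\le|X|/(4D)$.

(b) Suppose there is no such $\sigma$-dense set. We show by induction on $0\le j\le h$ that every $W\subseteq U$ with $|W|\ge(\sigma/2)^{h-j}|U|$ supports a probability measure $\nu$ with
$$\max_v\nu(v)\le\frac1{(\sigma/2)^j|W|},\qquad G(\nu,\nu)\le2^{-j}+2\varepsilon.$$
For $j=0$, take the uniform measure.

Let $j\ge1$. Since $W$ is not $\sigma$-dense, there are $X,Y\subseteq W$ of size at least $\sigma|W|$ such that each vertex of $X$ has fewer than $\varepsilon|Y|$ neighbours in $Y$. Apply the induction hypothesis to $X$ to get $\nu_1$. The average of $\nu_1(N(y))$ over $y\in Y$ is less than $\varepsilon$. Hence
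$$Y'=\{y\in Y:\nu_1(N(y))\le2\varepsilon\}$$
has size at least $|Y|/2$. Apply the induction hypothesis to $Y'$ to get $\nu_2$. Then $\nu=(\nu_1+\nu_2)/2$ satisfies the first bound, and
$$G(\nu,\nu)\le\tfrac12(2^{1-j}+2\varepsilon)+\tfrac12\cdot2\varepsilon=2^{-j}+2\varepsilon .$$
Finally take $j=h$ and $W=U$, and apply (a). ∎

In the next lemma, it is essential that the lower bound on $|A'|$ does not depend on $\sigma$.

**Lemma 3.2.** Let $G$ have $N$ vertices, let $t\ge2$ be an integer, and let $\rho>0$ and $0<\gamma\le(\sigma/2)^h/4$. Suppose the nonempty set $A\subseteq V(G)$ contains no sparse set of size at least $\gamma|A|$. Then there are $B,A'\subseteq A$ such that:

1. $B$ is $\sigma$-dense and $|B|\ge\gamma|A|$;
2. $|A'|\ge\varepsilon^t|A|$;
3. at most $(\rho/\varepsilon)^tN^D$ tuples $S\in(A')^D$ satisfy $|N(S)\cap B|<\rho|B|$.

*Proof.* As long as at least half of $A$ remains, Lemma 3.1(b) lets us remove a $\sigma$-dense set of size at least $\gamma|A|$. Let $Z$ be the union of the removed sets, so $|Z|>|A|/2$. By Lemma 3.1(a), applied to the uniform measure on $Z$, more than $3\varepsilon|Z|^2$ ordered pairs in $Z$ are adjacent. So for one of the removed sets $B$, more than $3\varepsilon|B||Z|$ pairs in $B\times Z$ are adjacent.

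Choose $T\in B^t$ uniformly at random and put $A'=N(T)\cap Z$. By convexity, $\mathbb E|A'|\ge(3\varepsilon)^t|Z|$. Hence, with probability at least $(3\varepsilon)^t/2\ge\varepsilon^t$,
$$|A'|\ge(3\varepsilon)^t|Z|/2\ge\varepsilon^t|A|.$$
A tuple $S$ with $|N(S)\cap B|<\rho|B|$ lies in $(A')^D$ with probability less than $\rho^t$. Conditioned on the displayed event, the expected number of such tuples in $(A')^D$ is therefore at most $(\rho/\varepsilon)^tN^D$. Some choice of $T$ gives all three properties. ∎

## 4. Embedding the core

Let $A\subseteq V(G)$, let $X_1,\dots,X_q\subseteq A$ be sets that need not be disjoint, and let $0<\delta\le1/2$. A tuple $S$ of length at most $D$ is *$j$-admissible* if its entries lie in $\bigcup_{i\ne j}X_i$. Define
$$\omega_j(S)=\max\Big\{1,\ \frac{\delta|A|}{|N(S)\cap X_j|}\Big\}$$
if $S$ is $j$-admissible, and $\omega_j(S)=1$ otherwise.

Call $A$ *$(\delta,\xi)$-rich* if the sets $X_j$ can be chosen so that every $j$-admissible tuple has a common neighbour in $X_j$ and
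$$\sum_{S\in A^r:\ \omega_j(S)>1}\omega_j(S)^{8D}\le\xi|A|^r\qquad\text{for all } j\in[q],\ 0\le r\le D.\tag{2}$$

Part (b) of the next lemma is a variant of [2, Lemma 2.1].

**Lemma 4.1.** Let the pairs of a set $A$ be coloured red and blue.

(a) If $|A|\ge4D$ and $A$ is sparse in one colour, then $A$ is $(1/2,0)$-rich in the other.

(b) If $|A|\ge4^{2q\tau}$ and $\delta\le2^{-20q\tau}$, then $A$ is $(\delta,\delta^{\tau/2})$-rich in one of the colours.

*Proof.* (a) Take every $X_j=A$. In the other colour, any tuple of length at most $D$ has at least $|A|-D(|A|/(4D)+1)\ge|A|/2$ common neighbours in $A$.

(b) Let $L=2q\tau$. Since $r(K_L)\le4^L$, double counting gives at least
$$\binom{|A|}{L}\Big/\binom{4^L}{L}\ge(|A|/4^L)^L$$
monochromatic $L$-sets. So some colour $G$ has at least this many ordered $L$-cliques.

Let $\kappa_i|A|^{i\tau}$ be the number of ordered cliques of order $i\tau$ in $G$. Then $\kappa_{2q}\ge2^{-8q^2\tau^2}$ and $\kappa_q\le1$. Hence $\kappa_{i-1}/\kappa_i\le2^{8q\tau^2}$ for some $q<i\le2q$.

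Choose a uniformly random ordered clique $K$ of order $i\tau$. Let $T_1,\dots,T_q$ be its first $q$ blocks of length $\tau$, and put $X_j=N(K\setminus T_j)\cap A$. If $S$ is $j$-admissible, then
$$T_j\subseteq N(S)\cap X_j .$$
In particular, this intersection is nonempty.

Fix $j$, the tuple $K\setminus T_j$, which determines $X_j$, and a tuple $S\in A^r$. Put $x=|N(S)\cap X_j|$. At most $x^\tau$ choices of $T_j$ make $S$ $j$-admissible. Since $\tau\ge8D$, each contributes at most $(\delta|A|/x)^\tau$ to the sum in (2). The expectation of that sum is thus at most $(\kappa_{i-1}/\kappa_i)\delta^\tau|A|^r$.

Divide by $|A|^r$ and sum over $j$ and $r$. The total has expectation at most
$$q(D+1)2^{8q\tau^2}\delta^\tau\le2^{10q\tau^2}\delta^\tau\le\delta^{\tau/2}.$$
So some $K$ satisfies (2) with $\xi=\delta^{\tau/2}$. ∎

The next lemma embeds a given closed set, after enlarging it slightly, so that no remaining vertex sees a forbidden tuple.

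**Lemma 4.2.** Let $A$ be $(\delta,\xi)$-rich in $G$, with $|A|\ge\max\{\delta^{-4},2^{80D}\}$. For each $0\le r\le D$, let at most $\xi|A|^r$ tuples in $A^r$ be declared *forbidden*. Let $U\subseteq V(H)$ be closed, and let $R$ be a positive integer exceeding the degree of every vertex outside $U$. Put $p=2(8R/\delta)^D\sqrt\xi$, and suppose that
$$p\le1,\qquad 2|U|+4pn\le\delta|A|/32.\tag{3}$$
Then there are a closed set $F\supseteq U$ with $|F|\le2|U|+4pn$ and an embedding $\varphi$ of $H[F]$ into $G[A]$ such that $\varphi(N_H(y)\cap F)$ is not forbidden for any $y\notin F$.

*Proof.* Fix sets $X_1,\dots,X_q$ witnessing richness.

**Step 1: reserving vertices.** Since $p\le1$, we have $\xi<1$. So (2) gives $\omega_j(S)\le|A|^{1/8}$ for all $j$ and $S$.

Give each vertex of $A$ an independent label, equal to $k\ge0$ with probability $2^{-k-1}$. For $j$-admissible $S$, let $L_j(S)$ be the set of vertices in $N(S)\cap X_j$ with label $\lfloor\log\omega_j(S)\rfloor$. Then
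$$\mathbb E|L_j(S)|\ge\frac{\delta|A|}{2\omega_j(S)^2}\ge\frac{|A|^{1/2}}2 .$$
By Chernoff's inequality, $|L_j(S)|$ is less than half its mean with probability at most $\exp(-|A|^{1/2}/16)$. There are at most $q(D+1)|A|^D\le|A|^{2D}$ pairs $(j,S)$. As $|A|\ge2^{80D}$, a union bound lets us fix labels such that
$$|L_j(S)|\ge\frac{\delta|A|}{4\omega_j(S)^2}\qquad\text{for all $j$ and all $j$-admissible $S$}.\tag{4}$$

**Step 2: the random process.** Put $F_{-1}=\emptyset$ and $F_0=U$. In phase $i\ge0$ we process the vertices of $F_i\setminus F_{i-1}$ in the degeneracy order, choosing an image for each by the rule below. We then *mark* every $y\notin F_i$ for which $\varphi(N_H(y)\cap F_i)$ is forbidden. If there is no such $y$, we stop with $F=F_i$. Otherwise $F_{i+1}$ is the closure of the union of $F_i$ and the marked vertices. The sets $F_i$ increase strictly, so the process terminates.

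Suppose $v$ is being processed, and let $P(v)$ be the set of its previously processed neighbours. Since $F_{i-1}$ is closed, $|P(v)|\le2d+d\le D$. Put
$$S=\varphi(P(v)),\qquad \omega(v)=\omega_{c(v)}(S),\qquad L(v)=L_{c(v)}(S).$$
If at least half of $L(v)$ is unused, choose $\varphi(v)$ uniformly among its unused vertices. Otherwise choose $\varphi(v)$ uniformly in $L(v)$, and say that $v$ *overflows*. Put $\omega(v)=1$ if $v$ is never processed.

We always have $\varphi(v)\in X_{c(v)}$. Since $c$ is proper, the tuple $S$ is always $c(v)$-admissible. So the process is well defined and produces a homomorphism of $H[F]$. By (4), conditional on the past, each value of $\varphi(v)$ has probability at most
$$\Lambda\,\omega(v)^2/|A|,\qquad\text{where }\Lambda=8/\delta.\tag{5}$$

**Step 3: moments.** For $J\subseteq V(H)$, define a modified process, with expectation $\mathbb E_J$. It follows the same rules, except that $\varphi(v)$ is chosen uniformly in $A$ if $v\in J$ or if $S$ is not $c(v)$-admissible. The definition of $\omega(v)$ is unchanged, and (5) still holds. The original process is the case $J=\emptyset$. Let
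$$M=\max_{J,v}\mathbb E_J\big[\omega(v)^{4D}\big],$$
which is finite and at least 1.

Fix $Q\subseteq V(H)$ with $|Q|=r\le D$ and a function $f:A^r\to[0,\infty)$. Let $I_Q$ be the indicator that every vertex of $Q$ is eventually processed, and let $\|f\|_2$ be the $L^2$ norm for the uniform measure on $A^r$. We claim that
$$\mathbb E_J\big[I_Qf(\varphi(Q))\big]\le\Lambda^D\|f\|_2\sqrt M.\tag{6}$$

To see this, note that the sequence of chosen images determines the phases, the processing order and all the values $\omega(v)$, by rules that do not depend on $J$. The probability of such a sequence is a product of one-step probabilities. The factors for $J$ and for $J\cup Q$ agree, except at vertices $v\in Q\setminus J$. There, by (5), the first is at most $\Lambda\omega(v)^2$ times the second. Therefore
$$\mathbb E_J\big[I_Qf(\varphi(Q))\big]\le\Lambda^D\,\mathbb E_{J\cup Q}\Big[I_Qf(\varphi(Q))\prod_{v\in Q}\omega(v)^2\Big].$$
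In the process for $J\cup Q$, the images of $Q$ may be sampled uniformly and independently in advance. Hence $\mathbb E_{J\cup Q}[I_Qf(\varphi(Q))^2]\le\|f\|_2^2$. Also $\mathbb E_{J\cup Q}\prod_{v\in Q}\omega(v)^4\le M$, by the AM–GM inequality and $\omega\ge1$. Cauchy–Schwarz now gives (6).

For each $v$, the set $P(v)$ has at most $R^D$ possible values. Indeed, it is fixed if $v\in U$. Otherwise it is a subset of size at most $D$ of a set of size at most $R-1$. Apply (6) to each possible value, with $f=\omega_{c(v)}^{4D}\mathbf 1_{\{\omega_{c(v)}>1\}}$. By (2), $\|f\|_2\le\sqrt\xi$, so
$$\mathbb E_J\big[\omega(v)^{4D}\mathbf 1_{\{\omega(v)>1\}}\big]\le(R\Lambda)^D\sqrt{\xi M}=\tfrac p2\sqrt M .$$
It follows that $M\le1+\frac12\sqrt M$, so $M\le4$. The last expectation is therefore at most $p$.

Similarly, for $y\notin U$, apply (6) to all $Q\subseteq N_H(y)$ of size at most $D$, with $f$ the indicator of the forbidden tuples. This shows that $y$ is marked with probability at most $p$.

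**Step 4: a successful outcome.** By Step 3, the original process has an outcome in which
$$\#\{\text{marked vertices}\}+\sum_v\omega(v)^{4D}\mathbf 1_{\{\omega(v)>1\}}\le2pn .$$
Fix this outcome. The set $F$ is the closure of the union of $U$ and all marked vertices, so (1) gives $|F|\le2|U|+4pn$.

Say that $v\in F$ has *rank* $\lfloor\log\omega(v)\rfloor$. At most $|F|$ vertices have rank 0, and at most $2pn\cdot4^{-k}$ have rank $k\ge1$. By (3), at most $4^{-k}\delta|A|/32$ vertices have rank $k$, for every $k\ge0$.

Only vertices of rank $k$ receive images with label $k$. If $v$ has rank $k$, then all of $L(v)$ has label $k$, and (4) gives $|L(v)|\ge4^{-k}\delta|A|/16$. So no vertex overflows, and $\varphi$ is injective. The stopping rule gives the assertion about forbidden tuples. ∎

## 5. Proof of Theorem 1.1

### Parameters

Put
$$z=\min\{20q\tau,\ \log n\},\qquad t=\Big\lceil72Dh+\sqrt{88Dz/h}\Big\rceil,\qquad a=2th,$$
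$$g=7ah,\qquad m=\lceil4z/a\rceil,\qquad s=ma,\qquad N=2^{g+4a}n .$$
Since $g+4a=O(th^2)=O(dh^3+h^{3/2}\sqrt{dz})$, it suffices to find a monochromatic copy of $H$ in every red–blue colouring of $K_N$. Also put
$$\sigma=2^{-6a},\quad\gamma=2^{-g},\quad\rho=\varepsilon2^{-a},\quad\beta=2^{-11s-g},\quad R=2^{3s},\quad\xi=2^{-10sD}.$$
The definitions give
$$a\ge144D,\qquad \max\{a,4z\}\le s\le4z+a,\qquad \varepsilon^{2t}=2^{-a},$$
$$\gamma\le(\sigma/2)^h/4,\qquad\rho\varepsilon^d\ge2^{-2a}.$$
Moreover,
$$2D(11s+g)\le88Dz+36Dah\le t^2h+at/2=at,$$
and therefore
$$(\rho/\varepsilon)^t\le\beta^{2D}.\tag{7}$$

Take $U_i$, $n_i$ and $\Delta$ from Lemma 2.1. Then $\Delta\le2^{3a}$, and every vertex outside $U_m$ has degree at most $8d\cdot2^{2s}<R$.

### Constructing the hosts

We maintain a *current set*, initially $V(K_N)$, through rounds $i=0,\dots,m-1$. Each round consists of a red step followed by a blue step. We prepare both colours because we learn only at the end which one will contain the core.

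In a step with current set $A$, if $A$ contains a set of size at least $\gamma|A|$ that is sparse in the colour of the step, we stop the construction. Otherwise we apply Lemma 3.2 in that colour, record the sets $B$ and $A'$, and make $A'$ the current set.

Every current set during round $i$, including the one at its end, has size at least $2^{-(i+1)a}N$. Hence every set recorded in round $i$, and any sparse set that stops round $i$, has size at least
$$2^{-g-(i+1)a}N\ \ge\ \max\{2^{3a}n_i,\ 2^{-g-s}N\}.\tag{8}$$

Let $k\le m$ be the number of completed rounds. We now choose a colour $G$ and, if needed, a host $A_*$ for the core.

**Case 1: $U_k=\emptyset$.** Let $G$ be the red graph. No core is needed.

**Case 2: $U_k\neq\emptyset$ and $k<m$.** Let $A_*$ be the sparse set that stopped the construction, let $G$ be the other colour, and put $\delta=1/2$. We have $n_k\ge1$, and $|A_*|\ge2^{3a}n_k$ by (8). By Lemma 4.1(a), $A_*$ is $(\delta,\xi)$-rich in $G$.

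**Case 3: $U_k\ne\emptyset$ and $k=m$.** Now $n_m\ge1$, so $\log n\ge2s\ge8z$. This forces $z=20q\tau$. Let $A_*$ be the final current set, and put $\delta=2^{-s/4}\le2^{-20q\tau}$. Then
$$|A_*|\ge2^{-s}N\ge2^{4a+s}n_m\ge4^{2q\tau}.$$
Since $\delta^{\tau/2}=\xi$, Lemma 4.1(b) gives a colour $G$ in which $A_*$ is $(\delta,\xi)$-rich.

In both Cases 2 and 3,
$$|A_*|\ge\max\{\delta^{-4},\,2^{80D},\,\beta N\},\qquad \delta|A_*|/32\ge6n_k,\qquad 8/\delta\le2^s.\tag{9}$$

From now on, adjacency in the host refers to $G$. For $i<k$, let $B_i$ and $A_i$ be the sets $B$ and $A'$ recorded in round $i$ for this colour. By construction, $A_i$ contains $B_j$ for every $j>i$, and it contains $A_*$ when that is defined.

### Bad tuples

For $i<k$, let
$$\mathcal B_i=\{S\in A_i^D:|N(S)\cap B_i|<\rho|B_i|\}.$$
By Lemma 3.2 and (7), $|\mathcal B_i|\le\beta^{2D}N^D$. For $0\le r\le D$, call $S\in A_i^r$ *$i$-bad* if it has at least $(\beta N)^{D-r}$ extensions to a member of $\mathcal B_i$, and *$i$-good* otherwise. This does not depend on the order of the entries. We need three facts.

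**(B1)** At most $\beta^D(\beta N)^r$ tuples of length $r$ are $i$-bad. This follows by counting extensions. In particular, the empty tuple is $i$-good.

**(B2)** If $S$ is $i$-good and has length less than $D$, then fewer than $\beta N$ vertices $x\in A_i$ make $(S,x)$ $i$-bad. This also follows by counting extensions.

**(B3)** If $S$ is $i$-good, then $|N(S)\cap B_i|\ge\rho|B_i|$. Otherwise all extensions of $S$ would lie in $\mathcal B_i$, and $|A_i|\ge\beta N$ by (8), so $S$ would be $i$-bad.

### Embedding the core

In Case 1, put $F=\emptyset$. In the other cases, declare a tuple in $A_*^r$ forbidden if it is $i$-bad for some $i<k$. By (B1) and (9), there are at most $m\beta^D|A_*|^r\le\xi|A_*|^r$ forbidden tuples of length $r$. The parameter $p$ of Lemma 4.2 satisfies
$$p=2(8R/\delta)^D\sqrt\xi\le2\cdot2^{4sD}\cdot2^{-5sD}\le2^{-2s}.$$
Thus $pn\le n_k$ and $2|U_k|+4pn\le6n_k$. By (9), Lemma 4.2 applies to $A_*$ with $U=U_k$.

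So in every case we have a closed set $F\supseteq U_k$ with $|F|\le6n_k$ and an embedding $\varphi$ of $H[F]$. For every $y\notin F$ and every $i<k$, the tuple $\varphi(N_H(y)\cap F)$ is $i$-good.

### Embedding the layers

The remaining vertices are partitioned into the sets
$$W_i=U_i\setminus(U_{i+1}\cup F),\qquad0\le i<k.$$
We embed $W_{k-1},\dots,W_0$ in turn, each in the degeneracy order, mapping $W_i$ into $B_i$.

The *outer neighbours* of $y\in W_i$ are its neighbours in $F\cup U_{i+1}$. Both $F$ and $U_{i+1}$ are closed, so $y$ has at most $4d=D$ outer neighbours. They are all embedded before $W_i$, and their images lie in $A_i$. For unembedded $y\in W_i$, let $C(y)$ be the set of vertices of $B_i$ adjacent to the images of all embedded neighbours of $y$.

We maintain two invariants.

**(I1)** For every $j<k$ and every unembedded $y\in W_j$, the images of the embedded outer neighbours of $y$ form a $j$-good tuple.

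**(I2)** While $W_i$ is being embedded, every unembedded $y\in W_i$ with $e$ embedded neighbours in $W_i$ satisfies $|C(y)|\ge\rho\varepsilon^e|B_i|$.

Invariant (I1) holds after the core is embedded. At the start of each layer, (I2) follows from (I1) and (B3). In (I2) we always have $e\le d$, so
$$|C(y)|\ge2^{-2a}|B_i|\ge\sigma|B_i|.\tag{10}$$

Let $v\in W_i$ be the next vertex. We exclude three kinds of vertices from $C(v)$.

1. *Vertices already used.* By (8), there are at most $|U_i|+|F|\le7n_i\le7\cdot2^{-3a}|B_i|$ of these.

2. *Vertices with fewer than $\varepsilon|C(y)|$ neighbours in $C(y)$, for some unembedded neighbour $y\in W_i$ of $v$.* There are at most $\Delta$ such $y$. Since $B_i$ is $\sigma$-dense, (10) shows that this excludes at most $\Delta\sigma|B_i|\le2^{-3a}|B_i|$ vertices.

3. *Vertices whose choice would violate (I1) for some neighbour $y\in W_j$ of $v$ with $j<i$.* There are fewer than $R$ such $y$. Each has fewer than $D$ embedded outer neighbours, since $v$ is an unembedded one. As $B_i\subseteq A_j$, (B2) and (8) show that this excludes at most
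$$R\beta N=2^{-8s-g}N\le2^{-7s}|B_i|\le2^{-3a}|B_i|$$
vertices.

In total we exclude at most $9\cdot2^{-3a}|B_i|<2^{-2a}|B_i|\le|C(v)|$ vertices. Choose any remaining vertex of $C(v)$ as $\varphi(v)$. This extends the embedding and preserves both invariants.

When $W_0$ has been embedded, $\varphi$ is an embedding of $H$ into the monochromatic graph $G$. This proves Theorem 1.1. ∎
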